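\documentclass[leqno]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}
\setenumerate{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\He}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Centre}{\mathfrak Z}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Proj}{\mathcal P}
\newcommand{\oP}{\overline P}
\newcommand{\oU}{\overline U}
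\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\h}{H}

\begin{document}
\title{Clozel's formula in the cyclic homology of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Clozel's integration formula holds in the Hochschild and cyclic homology of the Hecke algebra of every reductive $p$-adic group, and that restriction to the compact elements commutes with all idempotents of the Bernstein centre. Both statements were conjectured by Crisp, who proved them for $\SL_2$. We also show that the map induced by Jacquet restriction is independent of the parabolic subgroup, and we determine exactly the degrees, and the Bernstein components, on which parabolic induction commutes with compact restriction.
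\end{abstract}

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field $F$, and write $\h(G)$ for the Hochschild and cyclic homology of its complex Hecke algebra $\He(G)$. Two kinds of operators act on this homology. Representation theory supplies the idempotents of the Bernstein centre $\Centre(G)$, and the maps $\pind_P$ and $\pres_P$ of parabolic induction and Jacquet restriction. The geometry of conjugacy classes supplies the locally constant class functions \cite{BB}. Among these is \emph{compact restriction}, the characteristic function $1_{G_c}$ of the union of the compact subgroups, whose image in Hochschild homology is the chamber homology of the building \cite{HN}, \cite{Schneider}.

In degree zero the two kinds are linked by an integration formula of Clozel \cite[Proposition 1]{Clozel}, from which Dat deduced that $1_{G_c}$ commutes with the central idempotents \cite[Proposition 2.8]{Dat}. Crisp proved both facts in all degrees for $\SL_2$, and in the top degree for split groups, and he conjectured that they always hold \cite[Theorems 3.16 and 3.17, Conjectures 3.15 and 3.18]{Crisp}. Since then the degree-zero theory has been refined by He \cite{HeI}, \cite{HeII} and by Ciubotaru and He \cite{CH}, and Solleveld has computed the higher homology in terms of families of representations \cite{Solleveld}. To our knowledge the conjectures have remained open. In this paper we prove them, and then settle several further questions raised by \cite{Crisp}. The results are as follows.

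Fix a minimal parabolic subgroup $P_0$. For $P=LU\supseteq P_0$, let $L_{cz}^+$ be the set of elements of $L$ that are compact modulo the centre and contract $U$. We prove in Theorem \ref{clozel} that
\begin{equation}\label{clozel_eq}
\sum_{P=LU\supseteq P_0}\pind_{\oP}\,1_{L_{cz}^+}\,\pres_P=1\qquad\text{on }\h(G).
\end{equation}
More precisely, for every Newton stratum $G(\nu)$ of $G$ we identify the operator $1_{G(\nu)}$ with a summand $\pind_{\oP}1_{L(\nu)}\pres_P$ of the left-hand side. It follows that
\[ E\,1_{G_c}=1_{G_c}\,E\qquad\text{on }\h(G)\]
for every idempotent $E\in\Centre(G)$, and likewise with any $G(\nu)$ in place of $G_c$ (Theorem \ref{commutation}).

Crisp asks whether $\pres_P=\pres_{\oP}$ in homology, and proves this for $\SL_2$ and over the regular semisimple set \cite[Corollary 3.13, Proposition 3.14]{Crisp}. In degree zero it is classical; see \cite{vD}, \cite{KV}. Theorem \ref{independence} shows that $\pres_P$ depends only on the Levi factor of $P$, in all degrees, and even in algebraic $K$-theory.

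For $\SL_2$, parabolic induction commutes with compact restriction except in degree zero on the unramified principal series \cite[Corollary 3.20, Proposition 3.21]{Crisp}. We find the general form of both parts of this statement. Let $P=MU$ be a proper parabolic subgroup. The equality
\[ 1_{G_c}\pind_P=\pind_P1_{M_c}\]
holds in degree $n$ if and only if $n$ is at least the $F$-rank of $G$ (Theorem \ref{degrees}). It holds on a Bernstein component of $M$ if and only if Harish-Chandra's functions $\mu_\alpha$, for the roots $\alpha$ in $U$, are constant on that component (Theorem \ref{blocks}). In Proposition \ref{characters} we take up the question of \cite[Remark 3.25]{Crisp}, and describe $1_{G_c}$ on every Bernstein component as a projection onto invariant differential forms.

The main point in the proof of \eqref{clozel_eq} is a higher-degree version of Casselman's theorem on the characters of Jacquet modules \cite{Casselman}. The difficulty is that the product $l_0\cdots l_n$ of the entries of a Hochschild chain on $L$ may contract $U$ although the individual entries do not. We use a fine triangulation of the building of $L$ to replace each cycle by one whose entries are all positive, in the sense of Bushnell and Kutzko \cite[\S6]{BK}, with one entry strictly positive. Such a cycle can be transported to $G$. The result differs from its parabolic induction by the contribution of a bimodule on which the strictly positive elements act nilpotently, and this contribution vanishes by additivity. Neither the degree-zero formula nor \cite{Solleveld} is used in this argument. Solleveld's theorem enters only in Proposition \ref{characters}(2) and in one direction of Theorem \ref{degrees}.

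\section{Operators on cyclic homology}

We write $\HH_n(G)$ and $\HC_n(G)$ for the homology groups of $\He(G)$. As in \cite{Crisp}, $\h(G)$ stands for the $SBI$ sequence that they form, and maps are maps of such sequences. The field in \cite{Crisp} has characteristic zero, but the proofs of the results that we quote from there make no use of this. We regard elements of Hecke algebras as measures. For an open set $\Sigma$, the space $\He(\Sigma)$ consists of those supported in $\Sigma$. The Haar probability measure of a compact group $K$ is $e_K$, and the Hochschild complex of an algebra $A$ is $C(A)$.

Fix a maximal split torus $A_0\subset P_0$, of dimension $d$, with Weyl group $W$. Give $\fa_0=X_*(A_0)\otimes\R$ a $W$-invariant inner product. All parabolic and Levi subgroups will contain $A_0$. For a Levi subgroup $M$, let $A_M$ be its split centre, $\fa_M\subseteq\fa_0$ the corresponding subspace, and $\nu\mapsto\nu_M$ the orthogonal projection onto $\fa_M$. Define $\val_M:M\to\fa_M$ by $\langle\chi,\val_M(m)\rangle=\val\chi(m)$ for all rational characters $\chi$. This homomorphism has kernel $M^\circ$ and image a lattice $\Lambda_M$, and $\Psi_M=\Hom(\Lambda_M,\C^\times)$ is the torus of unramified characters. The set of elements of $M$ that are compact modulo the centre is $M_{cz}$, so that $M_c=M_{cz}\cap M^\circ$.

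\subsection*{Functors and bimodules}

Let $\Mod_f(G)$ be the abelian category of finitely generated smooth representations, and let $\Proj_f$ denote categories of finitely generated projective modules. By results of Bernstein, Keller and McCarthy, $\h(G)\cong\h(\Proj_f(G))\cong\h(\Mod_f(G))$; see \cite[\S2]{Crisp}. Hence, if $A$ is a unital algebra or a Hecke algebra, a linear functor $\Proj_f(A)\to\Mod_f(G)$ induces a map $\h(A)\to\h(G)$. This map is additive in short exact sequences of functors \cite[1.12]{Keller}.

In particular, if $X\in\Mod_f(G)$ carries a commuting right action of a unital algebra $A$, then $X\otimes_A-$ induces a map $[X]:\h(A)\to\h(G)$. It is additive in short exact sequences of bimodules, and it factors through $\h(A/\cI)$ if the ideal $\cI$ annihilates $X$. If $j:A\to M_k(\He(G))$ is a homomorphism and $X=\He(G)^kj(1)$, then $[X]$ is induced by $j$ followed by the generalised trace $\Trace:C(M_k(\He(G)))\to C(\He(G))$ of \cite[1.2]{Loday}.

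The functors $\pind_P$ and $\pres_P$ are normalised. The functor $\pres_P$ is left adjoint to $\pind_P$ and, by Bernstein's theorem, right adjoint to $\pind_{\oP}$. Bernstein also proved that if a compact open subgroup $J$ has an Iwahori decomposition with respect to $P=MU$ and $\oP$, then
\begin{equation}\label{jacquet}
V^J\to(\pres_PV)^{J\cap M}\quad\text{is surjective for every smooth representation }V.
\end{equation}
See \cite{Bernstein}, \cite{Bushnell} or \cite[VI.9]{Renard}. For parabolic subgroups $P$ and $Q$ with Levi factors $M$ and $L$, the geometric lemma \cite[2.12]{BZ} and additivity give
\begin{equation}\label{geometric}
\pres_Q\pind_P=\sum_{w\in W_L\backslash W/W_M}\pind_{L\cap wPw^{-1}}\Ad_w\pres_{M\cap w^{-1}Qw}:\h(M)\to\h(L).
\end{equation}

\subsection*{Class functions and Newton strata}

A locally constant class function $\phi$ acts on $C_n(\He(G))=\He(G^{n+1})$ as multiplication by $\phi(g_0\cdots g_n)$. It satisfies $\pres_P\phi=\phi|_M\pres_P$ \cite[Corollary 3.11]{Crisp}.

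We say that a class in $\h(M)$ has \emph{weight} $\lambda$ if it is fixed by the characteristic function of $\val_M^{-1}(\lambda)$. The weight spaces are the eigenspaces of the automorphisms $f\mapsto\psi f$ of $\He(M)$, for $\psi\in\Psi_M$. Twisting by unramified characters of $G$ commutes with parabolic induction and with the Bernstein decomposition. Therefore $\pind_P$ sends weight $\lambda$ to weight $\lambda_G$, and central idempotents preserve weights.

The following stratification goes back to Deligne \cite{Deligne} and Casselman \cite{Casselman}; a slightly finer one is used in \cite{HeI}. For $g\in G$, the valuations of the eigenvalues of $g$ define a $\Q$-grading on each $F$-rational representation. These gradings are defined over $F$ and respect tensor products, so they come from a fractional cocharacter $\nu_g$ centralised by $g$. It is central exactly when $g\in G_{cz}$, and then $\nu_g=\val_G(g)$. For $\nu\in\fa_0$ put
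\[ G(\nu)=\{g\in G\mid\nu_g\text{ is conjugate to }\nu\},\qquad \h(G)_\nu=1_{G(\nu)}\h(G).\]
The sets $G(\nu)$ with $\nu$ dominant partition $G$. One has $G(0)=G_c$, and $\val_G=\nu_G$ on $G(\nu)$.

Let $P_\nu=LU$ be the parabolic subgroup in which $L$ is the centraliser of $\nu$ and the roots in $U$ are positive on $\nu$. The set
\[L(\nu)=\{g\in G\mid \nu_g=\nu\}=L_{cz}\cap\val_L^{-1}(\nu)\]
is open in $L$, and its elements contract $U$ and expand $\oU$. Conjugation therefore gives analytic isomorphisms onto open subsets of $G$ and $P_\nu$,
\begin{equation}\label{conjugation}
G\times^LL(\nu)\xrightarrow{\ \cong\ }G(\nu),\qquad U\times L(\nu)\xrightarrow{\ \cong\ }L(\nu)U.
\end{equation}
In particular the strata are open and closed, and $\h(G)$ is the direct sum of the $\h(G)_\nu$ over dominant $\nu$. By \cite{HN} and \cite{Schneider}, the map $B$ vanishes on the compact part and $S$ vanishes on its complement. Thus
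\begin{equation}\label{SBI}
I:\HH_n(G)_\nu\to\HC_n(G)_\nu\quad\text{is injective if }\nu=0\text{ and surjective if }\nu\neq0.
\end{equation}

\begin{lemma}\label{weights}
Let $\nu\in\fa_M$ and $x\in\h(M)_\nu$. The term of \eqref{geometric} indexed by $w$ sends $x$ to a class of weight $(w\nu)_L$.
\end{lemma}

\begin{proof}
Since $\nu$ is central in $M$, every Levi subgroup $M'\subseteq M$ satisfies $M'\cap M(\nu)=M'(\nu)$. So every Jacquet restriction of $x$ has weight $\nu$. Then $\Ad_w$ changes the weight to $w\nu$, and induction to $L$ changes it to $(w\nu)_L$.
\end{proof}

\subsection*{The standard resolution}

We shall use the description of Hochschild homology as group homology \cite{BB} in the following form. Let $\Gamma$ be one of the groups $G$, $P$, $L$. Let $\Sigma\subseteq\Gamma$ be open, closed and conjugation-invariant, and let $Z$ be a nonempty finite set. Under left translation $D=\He(\Gamma\times Z)$ is a projective smooth $\Gamma$-module, and total mass is an invariant surjection $D\to\C$. Hence
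\begin{equation}\label{resolution}
\He(\Sigma)\otimes D^{\otimes(n+1)}\qquad(n\geq0)
\end{equation}
is a projective resolution of the conjugation module $\He(\Sigma)$, the $i$th face map taking the mass of the $i$th copy of $D$. Push measures forward along
\begin{equation}\label{coordinates}
(\gamma;(h_i,a_i)_{i=0}^n)\mapsto(h_n^{-1}\gamma h_0)_{a_na_0}\otimes(h_0^{-1}h_1)_{a_0a_1}\otimes\cdots\otimes(h_{n-1}^{-1}h_n)_{a_{n-1}a_n},
\end{equation}
where the double subscripts indicate matrix positions. This map is a trivial principal $\Gamma$-bundle over its image. It identifies the $\Gamma$-coinvariants of \eqref{resolution} with the complex $1_\Sigma C(M_Z(\He(\Gamma)))$.

Now let $Z$ be a point and let $K\subset\Gamma$ be a compact open subgroup. Replacing $D$ by $De_K$ gives a smaller projective resolution. Its coinvariants form the subcomplex $1_\Sigma C(\He(\Gamma))^K$ of chains invariant under the action $(g_i)\mapsto(k_i^{-1}g_ik_{i+1})$ of $K^{n+1}$, indices being taken modulo $n+1$. So
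\begin{equation}\label{invariants}
1_\Sigma C(\He(\Gamma))^K\hookrightarrow1_\Sigma C(\He(\Gamma))\quad\text{is a quasi-isomorphism.}
\end{equation}

\section{Clozel's formula}

\begin{theorem}\label{clozel}
Let $\nu\in\fa_0$, and write $P=P_\nu=LU$. The maps $\pind_{\oP}$ and $\rho_\nu=1_{L(\nu)}\pres_P$ restrict to mutually inverse isomorphisms between $\h(L)_\nu$ and $\h(G)_\nu$. Consequently
\[\pind_{\oP}\,1_{L(\nu)}\,\pres_P=1_{G(\nu)}\]
on $\h(G)$, and Clozel's formula \eqref{clozel_eq} holds in Hochschild and cyclic homology.
\end{theorem}

The proof rests on three lemmas. We fix $\nu$, and exclude the trivial cases by assuming that $L\neq G$ and $L(\nu)\neq\emptyset$. Thus $\nu$ is a nonzero element of $\Lambda_L$. Put $\delta(l)=|\det\Ad(l)|_{\operatorname{Lie}U}|$.

\subsection*{Jacquet restriction on a stratum}

The first lemma is a form of Shapiro's lemma; compare \cite[\S6]{Nistor}.

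\begin{lemma}\label{shapiro}
The map $\rho_\nu:\h(G)_\nu\to\h(L)_\nu$ is an isomorphism.
\end{lemma}

\begin{proof}
By the $SBI$ sequence it is enough to treat Hochschild homology. Let $K$ be a special maximal compact subgroup adapted to $A_0$. Since $G=PK$, the formula $f\mapsto f(k^{-1}pk')\,dp$, with $dp$ a suitable left Haar measure, defines a homomorphism from $\He(G)$ to the algebra of $\He(P)$-valued kernels on $K$. Taking traces gives a chain map $\Phi_1:C(\He(G))\to C(\He(P))$,
\[\Phi_1f(p_0,\dots,p_n)=\int_{K^{n+1}}f(k_0^{-1}p_0k_1,\dots,k_n^{-1}p_nk_0)\,dk.\]
Let $\Phi_2:C(\He(P))\to C(\He(L))$ be push-forward. By \cite[Proposition 3.7]{Crisp}, $\pres_P$ is induced by $\Phi_2\Phi_1$ followed by the class function $\delta^{1/2}$, which is constant on $L(\nu)$. Put $\Sigma=L(\nu)U$. We show that both arrows in
\[1_{G(\nu)}C(\He(G))\xrightarrow{\ 1_\Sigma\Phi_1\ }1_\Sigma C(\He(P))\xrightarrow{\ \Phi_2\ }1_{L(\nu)}C(\He(L))\]
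are quasi-isomorphisms.

By \eqref{conjugation} there is a continuous equivariant map $G(\nu)\to G/P$ whose fibre over the base point is $\Sigma$. Apply it to the $n+1$ cyclic products $g_ig_{i+1}\cdots g_{i-1}$. This gives a $K^{n+1}$-equivariant map
\[\{(g_i)\in G^{n+1}\mid g_0\cdots g_n\in G(\nu)\}\to(G/P)^{n+1},\]
whose fibre over the base point is $\{(p_i)\in P^{n+1}\mid p_0\cdots p_n\in\Sigma\}$. The compact group $K^{n+1}$ is transitive on the target. So restriction of functions to the fibre is a bijection $1_{G(\nu)}C(\He(G))^K\to1_\Sigma C(\He(P))^{K\cap P}$. On invariant chains $1_\Sigma\Phi_1$ is this restriction, and \eqref{invariants} disposes of the first arrow.

The map $\Phi_2$ comes from the push-forward map between the resolutions \eqref{resolution} for $(P,\Sigma)$ and $(L,L(\nu))$. The functor of $U$-coinvariants is exact and takes projective $P$-modules to projective $L$-modules. Moreover $\He(\Sigma)_U=\He(L(\nu))$, by \eqref{conjugation}. After taking $U$-coinvariants we thus have a map between two projective resolutions of $\He(L(\nu))$ that lifts the identity. It is a homotopy equivalence, and remains one on $L$-coinvariants.
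\end{proof}

\subsection*{Positive cycles}

Let $\cB=\cB_{\mathrm{red}}\times\fa_L$ be the extended building of $L$, viewed inside that of $G$. An element $l$ acts on the second factor as translation by $-\val_L(l)$. For $x\in\cB$ and $m\geq1$, the Moy--Prasad group $G_{x,m}$ is the product $U_{x,m}L_{x,m}\oU_{x,m}$ of its intersections with $U$, $L$ and $\oU$ \cite{MP}. These groups fix $x$, and shrink to the identity as $m\to\infty$. In any apartment of $L$ through $x$, the groups $U_{x,m}$ and $\oU_{x,m}$ are generated by the root subgroups of the affine roots that are at least $m$ at $x$. As $t$ increases, the groups $U_{x+t\nu,m}$ therefore increase and exhaust $U$, while the groups $\oU_{x+t\nu,m}$ decrease.

Write $x\preceq y$ if
\[U_{x+t\nu,m}\subseteq U_{y+t\nu,m}\quad\text{and}\quad\oU_{x+t\nu,m}\supseteq\oU_{y+t\nu,m}\qquad\text{for all }t\in\R,\ m\geq1.\]
This is a preorder, invariant under $L$ and under translation by $\R\nu$. Let $\kappa>0$ be the minimum of $\alpha(\nu)/\|\alpha\|$ over the roots $\alpha$ in $U$. Working in an apartment of $L$ that contains $x$ and $y$, we see that
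\begin{equation}\label{near}
\operatorname{dist}(x,y)\leq\kappa t\quad\Longrightarrow\quad x\preceq y+t\nu.
\end{equation}
Given a finite family $(x_a)_{a\in Z}$ of points of $\cB$, define
\begin{align*}
\cA&=\{f\in M_Z(\He(L))\mid lx_b\preceq x_a\text{ for all }a,b\text{ and all }l\in\supp f_{ab}\},\\
\cI&=\{f\in M_Z(\He(L))\mid lx_b\preceq x_a-\tfrac12\nu\text{ for all }a,b\text{ and all }l\in\supp f_{ab}\}.
\end{align*}
Then $\cA$ is a subalgebra and $\cI$ is a two-sided ideal of $\cA$. Each condition on $l$ defines an open and closed subset of $L$, because the stabiliser of $x_b$ is open.

\begin{lemma}\label{positive}
The family $(x_a)$ can be chosen so that every class in $\HH_n(L)_\nu$ is represented by $\Trace(c)$ for some Hochschild cycle $c\in\cI\otimes\cA^{\otimes n}$ with $1_{L(\nu)}c=c$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(2d+2)$, and recall that $d=\dim\cB$. Tile $\fa_L$ by the $\Lambda_L$-translates of a fundamental parallelepiped, and give $\cB$ the product cell structure. Subdivide barycentrically, at least once, until all simplices have diameter at most $\kappa\varepsilon$. Each vertex $y$ is the barycentre of a cell at the previous stage; let $|y|\in\{0,\dots,d\}$ be the dimension of that cell. The triangulation and the labels $|y|$ are invariant under $L$ and under translation by $\nu$. We list the vertices of each simplex $s=(y_0,\dots,y_n)$ so that $|y_0|<\dots<|y_n|$, and we put
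\[L_s=\{\gamma\in L\mid\gamma y_i=y_i-\nu\text{ for all }i\}.\]
This is a compact open subset of $L(\nu)$, possibly empty.

As in \cite{HN} and \cite{Schneider}, the spaces $R_n=\bigoplus_{\dim s=n}\He(L_s)$, with the simplicial boundary, form a projective resolution of $\He(L(\nu))$. Indeed, $R_n$ is a sum of modules induced from the compact open stabilisers of simplices. The augmented complex consists of the compactly supported sections of a complex of sheaves on the totally disconnected space $L(\nu)$. Its stalk at $\gamma$ is the augmented chain complex of the fixed set of the label-preserving automorphism $x\mapsto\gamma x+\nu$. That set is $\cB_{\mathrm{red}}^\gamma\times\fa_L$, which is nonempty and convex, so the complex is exact.

Let $Z$ be a set of representatives for the finitely many $L$-orbits of vertices. For a vertex $y$, let $\beta_y\in D=\He(L\times Z)$ be the uniform probability measure on the compact open set $\{(h,a)\mid ha=y\}$. The formula
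\[\He(L_s)\ni f\mapsto f\otimes\beta_{y_0}\otimes\cdots\otimes\beta_{y_n}\]
defines an $L$-equivariant chain map from $R_*$ to \eqref{resolution} that lifts the identity. It is therefore a quasi-isomorphism on coinvariants. The generalised trace is also a quasi-isomorphism, and it commutes with class functions. So each class in $\HH_n(L)_\nu$ is the trace of a cycle $c$ supported on the images under \eqref{coordinates} of points $(\gamma;(h_i,a_i))$ for which the vertices $y_i=h_ia_i$ form an ordered simplex $s$ with $\gamma\in L_s$.

For each vertex $y$ put $x_y=y-|y|\varepsilon\nu$. This is equivariant in $y$, and in particular it defines the family $(x_a)_{a\in Z}$. With $s$ and $\gamma$ as above, \eqref{near} gives
\[x_{y_i}\preceq x_{y_{i-1}}\quad(1\leq i\leq n),\qquad\gamma x_{y_0}=x_{y_0}-\nu\preceq x_{y_n}-\tfrac12\nu.\]
The first relation uses $|y_i|-|y_{i-1}|\geq1$, and the second uses $\frac12-d\varepsilon=\varepsilon$. Applying $h_{i-1}^{-1}$ and $h_n^{-1}$ respectively, we get $h_{i-1}^{-1}h_ix_{a_i}\preceq x_{a_{i-1}}$ and $h_n^{-1}\gamma h_0x_{a_0}\preceq x_{a_n}-\frac12\nu$. Hence $c\in\cI\otimes\cA^{\otimes n}$.
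\end{proof}

\subsection*{Parabolic induction of positive cycles}

For $m\geq1$ write $J_a=G_{x_a,m}=U_aL_a\oU_a$. Let $e\in\cA$ be the diagonal idempotent with entries $e_{L_a}$, and put $\cA_m=e\cA e$ and $\cI_m=e\cI e$. Define $j_m:\cA_m\to M_Z(\He(G))$ by
\[j_m(f)_{ab}=e_{J_a}*(\delta^{-1/2}f_{ab})*e_{J_b}.\]
If $lx_b\preceq x_a$, then $lU_bl^{-1}\subseteq U_a$ and $l^{-1}\oU_al\subseteq\oU_b$. Hence $e_{J_a}le_{U_b}=e_{J_a}l$ and $e_{\oU_a}le_{J_b}=le_{J_b}$. Since $e_{J_a}=e_{U_a}e_{L_a}e_{\oU_a}$ for every $a$, it follows that $j_m$ is an algebra homomorphism, and that
\begin{equation}\label{j}
j_m(f)_{ab}=e_{U_a}*(\delta^{-1/2}f_{ab})*e_{J_b}.
\end{equation}
This is a matrix version of the embedding of the positive subalgebra in \cite[\S6]{BK}.

\begin{lemma}\label{induce}
If $c\in\cI_m\otimes\cA_m^{\otimes n}$ is a Hochschild cycle, then $\pind_{\oP}$ sends the class of $\Trace(c)$ to the class of $\Trace(j_m(c))$.
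\end{lemma}

\begin{proof}
Consider $X=\He(G)^Zj_m(e)$ and $Y=\He(L)^Ze$, with their right actions of $\cA_m$. We must show that $[X]$ and $[\pind_{\oP}Y]$ agree on the class of $c$. For each smooth representation $V$ of $G$, projection onto the Jacquet module gives a map
\begin{equation}\label{projection}
\Hom_G(X,V)=\bigoplus_aV^{J_a}\longrightarrow\bigoplus_a(\pres_PV)^{L_a}=\Hom_G(\pind_{\oP}Y,V).
\end{equation}
It is natural in $V$, it is $\cA_m$-linear by \eqref{j}, and it is surjective by \eqref{jacquet}. By Yoneda's lemma it comes from a map of bimodules $\pind_{\oP}Y\to X$, which is split injective as a map of $G$-modules. Let $q:X\to X'$ be its cokernel, so that $[X]-[\pind_{\oP}Y]=[X']$.

For $k\geq0$ put $U(a,k)=U_{x_a+k\nu/2,\,m}$, and let
\[F_k=\Big\{(v_a)\in\bigoplus_aV^{J_a}\ \Big|\ e_{U(a,k)}v_a=0\text{ for all }a\Big\}.\]
Then $F_0=0$. Since the groups $U(a,k)$ exhaust $U$, the union of the $F_k$ is the kernel of \eqref{projection}. Let $f\in\cI_m$, $l\in\supp f_{ab}$ and $k\geq1$. The group $U(a,k-1)$ contains both $U_a$ and $lU(b,k)l^{-1}$, so for $v\in F_k$ we have
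\[e_{U(a,k-1)}\,e_{U_a}\,l\,v_b=e_{U(a,k-1)}\,l\,e_{U(b,k)}\,v_b=0.\]
By \eqref{j}, this says that $\cI_mF_k\subseteq F_{k-1}$.

Now take $V=X'$. The element $q$ lies in the kernel of \eqref{projection}, hence in some $F_N$. So $\cI_m^Nq=0$, that is, $X'\cI_m^N=0$. The bimodules $X'\cI_m^k$ are finitely generated over $G$, by Bernstein's Noetherian theorem \cite{BD}. Additivity now gives
\[[X']=\sum_{k=0}^{N-1}[X'\cI_m^k/X'\cI_m^{k+1}].\]
Each summand factors through $\HH_n(\cA_m/\cI_m)$, and the image of $c$ in $C_n(\cA_m/\cI_m)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clozel}]
Let $x\in\HH_n(L)_\nu$, and choose a cycle $c$ for it by Lemma \ref{positive}. For all large $m$ we have $c\in\cI_m\otimes\cA_m^{\otimes n}$, and so $\Trace(j_m(c))$ represents $\pind_{\oP}x$. The matrix components of $c$ are supported in a compact subset of the open set $\{(g_i)\in G^{n+1}\mid g_0\cdots g_n\in G(\nu)\}$. The groups $J_a$ shrink to the identity, so $\Trace(j_m(c))$ is supported in the same open set once $m$ is large. Therefore $\pind_{\oP}$ maps $\HH_n(L)_\nu$ into $\HH_n(G)_\nu$. The same follows for cyclic homology, by \eqref{SBI} for the group $L$.

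Next we expand $\rho_\nu\pind_{\oP}x$, for $x\in\h(L)_\nu$, using \eqref{geometric}. By Lemma \ref{weights}, the term indexed by $w$ vanishes unless $(w\nu)_L=\nu$. As $\|w\nu\|=\|\nu\|$, this forces $w\nu=\nu$, that is, $w\in W_L$. The remaining term is the identity, so $\rho_\nu\pind_{\oP}x=x$. Together with Lemma \ref{shapiro}, this proves the first assertion.

Since $\rho_\nu=\rho_\nu1_{G(\nu)}$, we get $\pind_{\oP}\rho_\nu=1_{G(\nu)}$. Finally, for $P=LU\supseteq P_0$, the set $L_{cz}^+$ is the disjoint union of the $L(\nu)$ with $P_\nu=P$. Summing over all dominant $\nu$ gives \eqref{clozel_eq}.
\end{proof}

\begin{corollary}\label{support}
\begin{enumerate}
\item Let $P=MU$ be any parabolic subgroup, and let $\nu\in\fa_M$ satisfy $\alpha(\nu)\leq0$ for all roots $\alpha$ in $U$. Then $\pind_P\h(M)_\nu\subseteq\h(G)_\nu$. In particular, parabolic induction sends compact classes to compact classes.
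\item If $x\in\h(G)$ is killed by $\pres_P$ for all $P\neq G$, then $1_{G_{cz}}x=x$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $P$ is contained in $\overline{P_\nu}$. Induction in stages and Theorem \ref{clozel} reduce us to the case $\nu\in\fa_G$. Then, for $x\in\h(M)_\nu$, Lemma \ref{weights} shows that $\pres_Q\pind_Px$ has weight $\nu$ for every $Q$. So $\rho_{\nu'}\pind_Px=0$, and hence $1_{G(\nu')}\pind_Px=0$, for all $\nu'\neq\nu$. Part (2) is immediate from \eqref{clozel_eq}.
\end{proof}

\begin{remark}
The subquotients of $X'$ in Lemma \ref{induce} need not be projective. They define maps into $\h(G)$ because complex representations have finite projective dimension. We make no claim about coefficients for which this fails, such as fields of non-banal characteristic.
\end{remark}

\section{Commutation relations}

\subsection*{Compact restriction and the Bernstein centre}

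The deduction of the next theorem from Clozel's formula follows Dat's argument in degree zero \cite[Proposition 2.8]{Dat}, as anticipated in \cite[Remarks 3.19]{Crisp}.

\begin{theorem}\label{commutation}
Every idempotent $E\in\Centre(G)$ commutes on $\h(G)$ with all the operators $1_{G(\nu)}$, and in particular with $1_{G_c}$.
\end{theorem}

\begin{proof}
We use induction on the semisimple rank. Suppose first that $P=P_\nu=LU$ is proper. There is an idempotent $E_L\in\Centre(L)$ with $\pres_PE=E_L\pres_P$ and $E\pind_{\oP}=\pind_{\oP}E_L$ \cite[2.4]{BDK}. By induction $E_L$ commutes with $1_{L(\nu)}$, so $E$ commutes with $\pind_{\oP}1_{L(\nu)}\pres_P=1_{G(\nu)}$.

Now let $\nu\in\fa_G$. The projection onto weight $\nu$ commutes with $E$. It is the locally finite sum of the $1_{G(\nu')}$ over the dominant $\nu'$ with $\nu'_G=\nu$. Every such $\nu'$ other than $\nu$ is non-central, so the first case finishes the proof.
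\end{proof}

\subsection*{Jacquet restriction and the choice of parabolic subgroup}

\begin{theorem}\label{independence}
If $P$ and $P'$ are parabolic subgroups with the same Levi factor $M$, then $\pres_P=\pres_{P'}$ as maps $\h(G)\to\h(M)$. The two functors also induce the same map $K_*(\Mod_f(G))\to K_*(\Mod_f(M))$.
\end{theorem}

We first recall some facts about intertwining operators. Let $\fs=[L,\sigma]$ be a Bernstein component of $M$, with idempotent $E_\fs$. Here $L\subseteq M$ is a Levi subgroup and $\sigma$ is an irreducible supercuspidal representation of $L$. Put $\cO=\cO(\Psi_L)=\C[\Lambda_L]$, and choose a parabolic subgroup $Q$ of $M$ with Levi factor $L$. Then $\Pi=\pind_Q(\cO\otimes\sigma)$ is a finitely generated projective generator of the component, and it is free over $\cO$. The centre of the component is $\cO^\Gamma$, where $\Gamma$ is a finite group of transformations of $\Psi_L$ of the form $\psi\mapsto\psi_0\cdot w\psi$ with $w\in N_M(L)/L$. See \cite{BD} and \cite[VI.10]{Renard}.

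For a reduced root $\alpha$ of $A_L$ in $G$, let $L_\alpha\supset L$ be the Levi subgroup with $\fa_{L_\alpha}=\ker\alpha$. Let $\lambda_\alpha$ be the generator of $\Lambda_L\cap\fa_{L_\alpha}^\perp$ on which $\alpha$ is positive; we also view it as a function on $\Psi_L$. Let $\mu_\alpha(\psi)$ be the value at $\psi\otimes\sigma$ of Harish-Chandra's $\mu$-function for $L_\alpha$. It is a nonzero rational function of $\lambda_\alpha$.

Write $P=MU$ and $P'=MU'$. The standard intertwining operators $\cJ$ from $\pind_{QU}(\psi\otimes\sigma)$ to $\pind_{QU'}(\psi\otimes\sigma)$, and $\cJ'$ in the other direction, are products of rank-one operators. There is one factor for each reduced root $\alpha$ in $U\cap\overline{U'}$, and it is rational in $\lambda_\alpha$. Both composites of $\cJ$ and $\cJ'$ equal a nonzero constant times $\prod_\alpha\mu_\alpha^{-1}$. If these $\mu_\alpha$ are all constant, then $\cJ$ and $\cJ'$ have no poles. For these facts see \cite[IV.1, IV.3]{Waldspurger} and \cite[1.6--1.10]{Heiermann}.

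\begin{lemma}\label{intertwine}
On the component $\fs$ there are natural transformations $\pind_P\to\pind_{P'}$ and $\pind_{P'}\to\pind_P$ whose composites are both induced by an element $\zeta$ of the centre. This element is a product of nonzero Laurent polynomials, each in a single variable $\lambda_\alpha$ with $\alpha$ in $U$. If $\mu_\alpha$ is constant for all reduced $\alpha$ in $U\cap\overline{U'}$, then $\pind_P\cong\pind_{P'}$ on $\fs$.
\end{lemma}

\begin{proof}
Choose a product $b$ of nonzero one-variable polynomials in the $\lambda_\alpha$, with $\alpha$ in $U$, that clears the denominators of $\cJ$, $\cJ'$ and $\prod\mu_\alpha^{-1}$. In the constant case take $b=1$. Since $N_M(L)$ permutes the roots in $U$, we may multiply $b$ by its $\Gamma$-translates and assume that $b\in\cO^\Gamma$.

We claim that $b\cJ:\pind_P\Pi\to\pind_{P'}\Pi$ commutes with $\End_M(\Pi)$. Let $\psi$ have trivial stabiliser in $\Gamma$, and let $\mathfrak m\subset\cO^\Gamma$ be the corresponding maximal ideal. Then $\End_M(\Pi)$ acts on $\Pi/\mathfrak m\Pi=\bigoplus_{\gamma\in\Gamma}\pind_Q(\gamma\psi\otimes\sigma)$. Let $\psi$ range over a relatively compact open set multiplied by a large power of the modulus character of $P$. As this character is $N_M(L)$-invariant, all the $\gamma\psi$ lie in the domain of convergence of $\cJ$. On $\pind_P(\Pi/\mathfrak m\Pi)$ the operator $b\cJ$ is then a scalar multiple of integration over $(U\cap U')\backslash U'$, which commutes with $\End_M(\Pi)$. These $\psi$ are Zariski dense and $\pind_{P'}\Pi$ is free over $\cO$, so the claim follows. The same argument applies to $b\cJ'$.

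Both induction functors are exact and preserve direct sums, and $\Pi$ is a finitely generated projective generator. So $b\cJ$ and $b\cJ'$ extend to natural transformations. Their composite $\zeta\in\cO$ is a nonzero constant times $b^2\prod\mu_\alpha^{-1}$, and it is central because it commutes with $\End_M(\Pi)$. In the constant case $\zeta$ is a nonzero scalar.
\end{proof}

The remaining step is modelled on Quillen's proof of the Gersten conjecture \cite[\S7]{Quillen}.

\begin{proof}[Proof of Theorem \ref{independence}]
It suffices to compare $E_\fs\pres_P$ with $E_\fs\pres_{P'}$ for each $\fs$. Passing to left adjoints in Lemma \ref{intertwine} gives natural transformations between these two functors, in both directions, with composites $\zeta$. Jacquet functors preserve projectives, and $\zeta$ acts injectively on every projective object of the component, because it does so on $\Pi$. We obtain an exact sequence of functors $\Proj_f(G)\to\Mod_f(M)$,
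\[0\to E_\fs\pres_{P'}\to E_\fs\pres_P\to T\to0,\qquad\text{with }\zeta T=0.\]
We must show that $T$ induces the zero map.

Define $\xi:M\to\Z$ by $\xi(m)=\val\det\Ad(m)|_{\operatorname{Lie}U}$. Its restriction to $L$ factors through $\Lambda_L$, and $\xi(\lambda_\alpha)>0$ for every reduced $\alpha$ in $U$. Let $m\in M$ act on $\C[t^{\pm1}]$ as multiplication by $t^{\xi(m)}$. There is an exact sequence of functors
\[0\to T\otimes\C[t^{\pm1}]\xrightarrow{\ t-1\ }T\otimes\C[t^{\pm1}]\to T\to0.\]
By additivity, it is enough to prove that $T\otimes\C[t^{\pm1}]$ takes finitely generated values.

Each value of $T$ is a quotient of a finite sum of copies of $\Pi/\zeta\Pi$, and
\[(\Pi/\zeta\Pi)\otimes\C[t^{\pm1}]=\pind_Q\big((\cO[t^{\pm1}]/\zeta)\otimes\sigma\big),\]
where $\lambda\in\Lambda_L$ acts on $\cO[t^{\pm1}]/\zeta$ as $\lambda t^{\xi(\lambda)}$. The ring automorphism $\lambda\mapsto\lambda t^{-\xi(\lambda)}$, $t\mapsto t$, turns this into the usual action of $\cO$ on $\cO[t^{\pm1}]/\zeta'$. Here $\zeta'$ is a product of nonzero Laurent polynomials in the elements $\lambda_\alpha t^{-\xi(\lambda_\alpha)}$. The coefficients of the highest and lowest powers of $t$ in $\zeta'$ are therefore units of $\cO$, so $\cO[t^{\pm1}]/\zeta'$ is a finite $\cO$-module. Thus $(\Pi/\zeta\Pi)\otimes\C[t^{\pm1}]$ is a quotient of a finite sum of copies of $\Pi$, as required.

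The same two exact sequences prove the statement in $K$-theory, by Quillen's additivity and resolution theorems \cite[\S\S3--4]{Quillen}.
\end{proof}

From now on we write $\pres_M$ for the map in homology induced by any of the functors $\pres_P$.

\subsection*{Compact restriction and invariant forms}

An admissible algebraic family $\pi$ of representations over a variety $X$ has a character $\ch_\pi:\h(G)\to\h(\cO(X))$, induced by $\Hom_G(-,\pi)$ \cite[Examples 2.4]{Crisp}. The two adjunctions give
\begin{equation}\label{adjunction}
\ch_{\pind_P\pi}=\ch_\pi\pres_P,\qquad\ch_{\pres_P\pi}=\ch_\pi\pind_{\oP}.
\end{equation}
For an irreducible representation $\eta$ of a Levi subgroup $M$, let $\ch^M_\eta$ be the character of the family $\cO(\Psi_M)\otimes\eta$. It maps $\HH_n(M)$ to $\HH_n(\cO(\Psi_M))=\Omega^n(\Psi_M)$. It preserves weights, because the action of $\He(M)$ on the family respects the $\Lambda_M$-gradings. Let $\Pi_0$ be the projection of $\h(\cO(\Psi_M))$ onto weight zero. On $\Omega^*(\Psi_M)$ this is the projection onto the translation-invariant forms.

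Solleveld identifies the Hochschild homology of each Bernstein component with a space of differential forms, using linear combinations of induced families \cite[Theorem C]{Solleveld}. We need only the injectivity of his map, which implies that
\begin{equation}\label{separation}
\text{the maps }\ch^M_\eta\pres_M:\HH_n(G)\to\Omega^n(\Psi_M)\text{ have no common kernel.}
\end{equation}
These maps do not all carry $1_{G_c}$ to $\Pi_0$: consider the trivial representation of $M=G=\SL_2(F)$. The remedy is to use the \emph{truncated characters} $\Theta_{M,\eta}=\ch^M_\eta1_{M_{cz}}\pres_M$.

\begin{proposition}\label{characters}
\begin{enumerate}
\item One has $\Theta_{M,\eta}1_{G_c}=\Pi_0\Theta_{M,\eta}$ on $\h(G)$. If $\eta$ is supercuspidal, then $\Theta_{M,\eta}$ is the ordinary character of $\pind_P(\cO(\Psi_M)\otimes\eta)$.
\item The maps $\Theta_{M,\eta}$ embed $\HH_*(G)$ in $\prod_{M,\eta}\Omega^*(\Psi_M)$. Under this embedding, compact restriction is the projection onto invariant forms.
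\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Pi_0\Theta_{M,\eta}=\ch^M_\eta1_{M^\circ}1_{M_{cz}}\pres_M=\ch_\eta^M1_{M_c}\pres_M=\Theta_{M,\eta}1_{G_c}$. If $\eta$ is supercuspidal, then $\ch^M_\eta$ kills all properly induced classes, by \eqref{adjunction}. So $\ch^M_\eta1_{M_{cz}}=\ch^M_\eta$ by Clozel's formula for $M$. (This case is the conditional statement \cite[Proposition 3.23(2)]{Crisp}.)

For (2), let $x\neq0$, and choose $M$ minimal with $\pres_Mx\neq0$. All proper Jacquet restrictions of $\pres_Mx$ vanish. Hence $1_{M_{cz}}\pres_Mx=\pres_Mx$ by Corollary \ref{support}(2), and $\ch^M_\eta\pres_Mx\neq0$ for some $\eta$ by \eqref{separation} for the group $M$.
\end{proof}

\subsection*{Compact restriction and parabolic induction}

Fix a proper parabolic subgroup $P=MU$ of $G$.

\begin{theorem}\label{blocks}
For a Bernstein component $\fs=[L,\sigma]$ of $M$, the following are equivalent.
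\begin{enumerate}
\item $1_{G_c}\pind_P=\pind_P1_{M_c}$ on $E_\fs\h(M)$.
\item $1_{G_c}\pind_P=\pind_P1_{M_c}$ on $E_\fs\HH_0(M)$.
\item $\pind_P=\pind_{\oP}$ on $E_\fs\h(M)$.
\item The function $\mu_\alpha$ is constant for every reduced root $\alpha$ of $A_L$ in $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{degrees}
Let $d$ be the $F$-rank of $G$. The equality $1_{G_c}\pind_P=\pind_P1_{M_c}$ holds on $\HH_n(M)$ if and only if $n\geq d$. The same is true for $\HC_n(M)$.
\end{theorem}

In both theorems the failure to commute is detected in relative rank one. Let $\fs=[L,\sigma]$, and let $E_\sigma\in\Centre(L)$ be the idempotent of the component of $\sigma$. Let $\alpha$ be a reduced root of $A_L$ in $U$. Put $G'=L_\alpha$ and $W'=N_G(G')/G'$. Write $\pind_\pm$ and $\pres_\pm$ for the functors between $L$ and $G'$ along the parabolic subgroup containing the root $\pm\alpha$.

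\begin{lemma}\label{test}
Let $\nu$ be a positive multiple of $\lambda_\alpha$, and let $y\in E_\sigma\h(L)_\nu$. There is a class $x\in E_\fs\h(M)$ of the same degree such that
\[1_{M_c}x=0,\qquad\pres_{G'}1_{G_c}\pind_{\oP}x=0,\qquad\pres_{G'}1_{G_c}\pind_Px=\sum_{w\in W'}\Ad_w(\pind_+-\pind_-)y.\]
\end{lemma}

\begin{proof}
Choose a parabolic subgroup $Q$ of $M$, with Levi factor $L$, whose roots are nonpositive on $\nu$. Put $x=\pind_Qy$. By Corollary \ref{support}(1), $x\in\h(M)_\nu$, so $1_{M_c}x=0$.

Expand $\pres_{G'}1_{G_c}\pind_Px=1_{G'_c}\pres_{G'}\pind_{QU}y$ using \eqref{geometric}. By cuspidality, only the $w$ with $wLw^{-1}\subseteq G'$ contribute. By Lemma \ref{weights} we also need $w\nu\perp\fa_{G'}$. Then $\fa_{G'}$ and $w\fa_{G'}$ are both equal to the orthogonal complement of $w\nu$ in $w\fa_L$, so $w$ normalises $G'$. The sum thus reduces to $\sum_{w\in W'}\Ad_w1_{G'_c}\pind_+y$. For $\oP$ we get the same expression with $\pind_-$ in place of $\pind_+$.

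By Theorem \ref{clozel}, $1_{G'_c}\pind_-y=0$. It remains to see that $(\pind_+-\pind_-)y$ is compact. Since $y$ is cuspidal and $L$ is maximal in $G'$, formula \eqref{geometric} expresses each proper Jacquet restriction of $\pind_\pm y$ as a sum of conjugates of $y$ that does not depend on the sign. By Corollary \ref{support}(2), $(\pind_+-\pind_-)y$ is fixed by $1_{G'_{cz}}$. It also has weight $\nu_{G'}=0$, so it is fixed by $1_{G'_c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
Clearly (1) implies (2), and (4) implies (3) by Lemma \ref{intertwine}.

Assume (4); we prove (1). By Theorems \ref{clozel} and \ref{commutation}, $E_\fs\h(M)$ is spanned by classes $x=\pind_Qy\in\h(M)_\nu$ of the following kind. The parabolic subgroup $Q$ of $M$ has as Levi factor the centraliser $M'$ of $\nu$ in $M$, and its roots are negative on $\nu$. The class $y\in\h(M')_\nu$ belongs to a single component of $M'$, whose cuspidal datum is $M$-conjugate to $(L,\sigma)$ and so also satisfies (4).

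Let $P'$ be the parabolic subgroup of $G$ with Levi factor $M'$ whose roots are those that are negative on $\nu$, together with the roots of $QU$ that vanish on $\nu$. Then $P'\cap M=Q$, so the roots of $QU$ that are not roots of $P'$ all lie in $U$. Lemma \ref{intertwine}, applied to $M'$, gives $\pind_Px=\pind_{QU}y=\pind_{P'}y$. This class lies in $\h(G)_\nu$ by Corollary \ref{support}(1), and (1) follows.

Now suppose that some $\mu_\alpha$ is not constant. We show that (2) and (3) both fail. By results of Harish-Chandra and Silberger (\cite[\S5.4]{Silberger}, \cite{Silberger2}; see also \cite[1.2, 1.6]{Heiermann}), $\mu_\alpha$ then has a pole. The representation of $G'$ induced from such a pole has an essentially square-integrable irreducible subquotient $\pi$, and $\pres_+\pi$ and $\pres_-\pi$ are unramified twists of $\sigma$.

Choose $z\in A_L$ such that $\val_L(z)$ is a positive multiple of $\lambda_\alpha$, and a compact open subgroup $J\subset L$ with $\sigma^J\neq0$. For $k\geq1$, let $y_k\in\HH_0(L)$ be the class of $E_\sigma(z^ke_J)$. By Theorem \ref{commutation} it lies in $\HH_0(L)_{k\val_L(z)}$, so Lemma \ref{test} applies to it. Writing $\pi^w$ for the conjugates of $\pi$, we get from \eqref{adjunction}
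\[\ch_\pi\sum_{w\in W'}\Ad_w(\pind_+-\pind_-)y_k=\sum_{w\in W'}\ch_{\pres_-\pi^w}(y_k)-\sum_{w\in W'}\ch_{\pres_+\pi^w}(y_k).\]
Each of the two sums on the right is a sum of $k$th powers of eigenvalues of $z$, with positive multiplicities independent of $k$, and the first is nonempty. Every $\pi^w$ is essentially square-integrable, and $\val_{G'}(z)=0$. So by Casselman's criterion the eigenvalues have modulus greater than $1$ in the first sum and less than $1$ in the second. The right-hand side is therefore nonzero for some $k$. The class $x$ given by Lemma \ref{test} for this $y_k$ violates both (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
By Corollary \ref{support}(1),
\[1_{G_c}\pind_P-\pind_P1_{M_c}=1_{G_c}\pind_P(1-1_{M_c}).\]
In view of \eqref{SBI}, this map vanishes on $\HC_n(M)$ if and only if it vanishes on $\HH_n(M)$. So we consider only Hochschild homology.

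Let $n\geq d$. Then $\Omega^n(\Psi_{M'})=0$ unless $M'$ is the minimal Levi subgroup $M_0$, so $\pres_{M_0}$ is injective on $\HH_n(G)$ by \eqref{separation}. By \eqref{geometric}, $\pres_{M_0}\pind_P$ is a sum of conjugates of Jacquet restrictions, and so it commutes with compact restriction. Hence $\pres_{M_0}(1_{G_c}\pind_P-\pind_P1_{M_c})=0$, and the equality holds on $\HH_n(M)$.

Let $n<d$. Take $L=M_0$, any reduced root $\alpha$ in $U$, and $G'=L_\alpha$. The group $W'$ acts faithfully on $A_{G'}$, so there is a rational character of $G'$ whose restriction to $A_{G'}$ has trivial stabiliser. Compose it with a smooth character of $F^\times$ of sufficiently large order on the units. This gives a character $\eta$ of $G'$ whose $W'$-conjugates have distinct restrictions to the maximal compact subgroup of $A_{G'}$. Put $\sigma=\eta|_L$.

Since $L^\circ$ is compact, $E_\sigma\He(L)\cong\cO(\Psi_L)$, and $\ch^L_\sigma$ identifies $E_\sigma\HH_n(L)$ with $\Omega^n(\Psi_L)$. As $\dim\Psi_{G'}=d-1\geq n$, there is an invariant $n$-form $\omega$ on $\Psi_L$ whose pull-back $\omega'$ to $\Psi_{G'}$ is nonzero. Let $y$ be the class corresponding to $\lambda_\alpha\omega$. It has weight $\lambda_\alpha$ and $L=L_{cz}$, so Lemma \ref{test} applies to it.

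We evaluate $\ch^{G'}_\eta$ on $\sum_{w\in W'}\Ad_w(\pind_+-\pind_-)y$, using \eqref{adjunction}. For $w\neq1$, our choice of $\eta$ ensures that $E_\sigma$ annihilates the Jacquet modules of $(\cO(\Psi_{G'})\otimes\eta)^w$, so these terms vanish. Let $\delta$ be the modulus character belonging to $\pind_+$. Then $\pres_\mp\eta=\delta^{\pm1/2}\sigma$, so $\ch^{G'}_\eta(\pind_\pm y)$ is the pull-back of $\lambda_\alpha\omega$ along $\psi\mapsto\delta^{\pm1/2}\psi|_L$. The function $\lambda_\alpha$ equals $1$ on the image of $\Psi_{G'}$, so the result is
\[\big(\delta^{1/2}(\lambda_\alpha)-\delta^{-1/2}(\lambda_\alpha)\big)\,\omega'\neq0.\]
Lemma \ref{test} thus provides a class $x\in\HH_n(M)$ with $1_{M_c}x=0$ and $1_{G_c}\pind_Px\neq0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BD} J.~Bernstein, Le ``centre'' de Bernstein (r\'edig\'e par P.~Deligne), in \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984, 1--32.

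\bibitem{Bernstein} J.~Bernstein, Second adjointness for representations of reductive $p$-adic groups, preprint, 1987.

\bibitem{BDK} J.~Bernstein, P.~Deligne and D.~Kazhdan, Trace Paley--Wiener theorem for reductive $p$-adic groups, \emph{J. Analyse Math.} 47 (1986), 180--192.

\bibitem{BZ} J.~Bernstein and A.~Zelevinsky, Induced representations of reductive $p$-adic groups I, \emph{Ann. Sci. \'Ecole Norm. Sup.} 10 (1977), 441--472.

\bibitem{BB} P.~Blanc and J.-L.~Brylinski, Cyclic homology and the Selberg principle, \emph{J. Funct. Anal.} 109 (1992), 289--330.

\bibitem{Bushnell} C.~Bushnell, Representations of reductive $p$-adic groups: localization of Hecke algebras and applications, \emph{J. London Math. Soc.} 63 (2001), 364--386.

\bibitem{BK} C.~Bushnell and P.~Kutzko, Smooth representations of reductive $p$-adic groups: structure theory via types, \emph{Proc. London Math. Soc.} 77 (1998), 582--634.

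\bibitem{Casselman} W.~Casselman, Characters and Jacquet modules, \emph{Math. Ann.} 230 (1977), 101--105.

\bibitem{CH} D.~Ciubotaru and X.~He, Cocenters of $p$-adic groups, III: elliptic and rigid cocenters, arXiv:1703.00378.

\bibitem{Clozel} L.~Clozel, Orbital integrals on $p$-adic groups: a proof of the Howe conjecture, \emph{Ann. of Math.} 129 (1989), 237--251.

\bibitem{Crisp} T.~Crisp, Restriction to compact subgroups in the cyclic homology of reductive $p$-adic groups, arXiv:1301.0487.

\bibitem{Dat} J.-F.~Dat, Quelques propri\'et\'es des idempotents centraux des groupes $p$-adiques, \emph{J. Reine Angew. Math.} 554 (2003), 69--103.

\bibitem{Deligne} P.~Deligne, Le support du caract\`ere d'une repr\'esentation supercuspidale, \emph{C. R. Acad. Sci. Paris} 283 (1976), 155--157.

\bibitem{vD} G.~van Dijk, Computation of certain induced characters of $p$-adic groups, \emph{Math. Ann.} 199 (1972), 229--240.

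\bibitem{HeI} X.~He, Cocenters of $p$-adic groups, I: Newton decomposition, arXiv:1610.04791.

\bibitem{HeII} X.~He, Cocenter of $p$-adic groups, II: induction map, arXiv:1611.06825.

\bibitem{Heiermann} V.~Heiermann, Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques, \emph{Selecta Math.} 17 (2011), 713--756.

\bibitem{HN} N.~Higson and V.~Nistor, Cyclic homology of totally disconnected groups acting on buildings, \emph{J. Funct. Anal.} 141 (1996), 466--495.

\bibitem{KV} D.~Kazhdan and Y.~Varshavsky, Geometric approach to parabolic induction, arXiv:1504.07859.

\bibitem{Keller} B.~Keller, On the cyclic homology of exact categories, \emph{J. Pure Appl. Algebra} 136 (1999), 1--56.

\bibitem{Loday} J.-L.~Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{MP} A.~Moy and G.~Prasad, Jacquet functors and unrefined minimal $K$-types, \emph{Comment. Math. Helv.} 71 (1996), 98--121.

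\bibitem{Nistor} V.~Nistor, Higher orbital integrals, Shalika germs, and the Hochschild homology of Hecke algebras, arXiv:math/0008133.

\bibitem{Quillen} D.~Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Renard} D.~Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem{Schneider} P.~Schneider, The cyclic homology of $p$-adic reductive groups, \emph{J. Reine Angew. Math.} 475 (1996), 39--54.

\bibitem{Silberger} A.~Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Mathematical Notes 23, Princeton Univ. Press, 1979.

\bibitem{Silberger2} A.~Silberger, Special representations of reductive $p$-adic groups are not integrable, \emph{Ann. of Math.} 111 (1980), 571--587.

\bibitem{Solleveld} M.~Solleveld, Hochschild homology of reductive $p$-adic groups, \emph{J. Noncommut. Geom.} 18 (2024); arXiv:2203.06435.

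\bibitem{Waldspurger} J.-L.~Waldspurger, La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra), \emph{J. Inst. Math. Jussieu} 2 (2003), 235--333.

\end{thebibliography}
\end{document}
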